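\documentclass[12pt,twoside]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ex}[teo]{Example}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\HK}{\mathbf{HK}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Quivers and cardinalities of Hecke-Kiselman monoids]{Quivers, extensions and cardinalities of Hecke-Kiselman monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

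\begin{abstract}
Hecke-Kiselman monoids are attached to mixed graphs. They include the $0$-Hecke monoids and Kiselman's semigroups, and they govern the evolutions of sequential dynamical systems on acyclic graphs. We present the algebra of every Hecke-Kiselman monoid, completed at its one-dimensional modules, by an explicit quiver with relations. For finite Coxeter groups and for acyclic oriented graphs, the completion is the algebra itself.

When the graph is oriented, we identify all Ext groups between one-dimensional modules with the cohomology of simplicial complexes read off from the graph. For every acyclic oriented graph this yields a minimal set of relations, the global dimension, the Cartan matrix, and an exact formula for the cardinality of the monoid. In particular, the algebra of Kiselman's semigroup is a path algebra.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
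This paper describes the algebra of a Hecke-Kiselman monoid by a quiver with relations, and counts the elements of the monoid for every acyclic oriented graph.

Let $\Gamma$ be a finite mixed graph with vertex set $V$: two distinct vertices are unconnected, joined by one edge, or joined by one arrow. The \emph{Hecke-Kiselman monoid} $\HK_\Gamma$ of Ganyushkin and Mazorchuk \cite{GM11} has idempotent generators $a_i$, $i\in V$, and relations
\begin{itemize}
\item $a_ia_j=a_ja_i$ for each unconnected pair;
\item $a_ia_ja_i=a_ja_ia_j$ for each edge;
\item $a_ia_ja_i=a_ja_ia_j=a_ia_j$ for each arrow $i\to j$.
\end{itemize}
We also allow an edge to carry a finite label $m\geq 3$, in which case it imposes the braid relation of length $m$. A graph without edges is called \emph{oriented}, and an oriented graph without oriented cycles is called \emph{acyclic}.

Graphs without arrows give the $0$-Hecke monoids. The graph on $\{1,\dots,n\}$ with arrows $i\to j$ for all $i<j$ gives Kiselman's semigroup $\K_n$ \cite{KM09}. Collina and D'Andrea \cite{CD15} showed that the evolutions of any update system on an acyclic graph $\Gamma$ form a quotient of $\HK_\Gamma$, and that $\K_n$ itself arises in this way. For an oriented graph, $\HK_\Gamma$ is finite exactly when $\Gamma$ is acyclic \cite{AD13,For12}.

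Forsberg \cite{For12} asked for the cardinality of a finite Hecke-Kiselman monoid. Oriented paths are treated in \cite{GM11,For12}, where Catalan and Fibonacci numbers appear. D'Andrea and Stella proved that $|\K_n|$ grows doubly exponentially \cite{DS23}, and recently found an exact recursion for it \cite{DS26}. For a general acyclic graph, the normal forms of \cite{MO19,AD20} allow one to enumerate the elements, but we know of no earlier formula for their number.

The structure of the monoid algebra is known to a similar extent. Its Gabriel quiver has been found for finite $0$-Hecke monoids \cite{DHT02,Fay05} and for acyclic graphs \cite{Gre12}. For a finite $\mathcal J$-trivial monoid, \cite{DHST11} expresses the quiver and the Cartan matrix in terms of the multiplication table. These results do not give the relations on the quiver. For the linearly oriented path they are known, because the algebra is an incidence algebra \cite{HT09,Gre12}.

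Our first result gives relations for all mixed graphs at once. Let $k$ be a field, $A=k[\HK_\Gamma]$, and $\widehat A$ the completion of $A$ at its one-dimensional modules $L_I$, which are indexed by the subsets $I\subseteq V$. One has $\widehat A=A$ for acyclic graphs and for finite Coxeter groups.

Let $\Omega$ be the quiver on the subsets of $V$ with an arrow $I\to J$ whenever neither set contains the other. Let $t_{ji}$ be the sum of all paths that start at a set containing $i$ but not $j$, stop as soon as $i$ is lost, and end at a set containing $j$. Put $m_{ij}=m$ if $i,j$ are joined by an edge with label $m$ (by default, $3$), $m_{ij}=3$ if $i\to j$, and $m_{ij}=2$ otherwise.

\begin{thm}
For every finite mixed graph, $\widehat A$ is the completed path algebra of $\Omega$ modulo the relations
\[
\underbrace{\cdots t_{ji}\,t_{ij}\,t_{ji}}_{m_{ij}-1\text{ factors}}=0\qquad(i\neq j).
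\]
\end{thm}

For oriented graphs we can say much more. Let $\Sigma(I,J)$ be the simplicial complex formed by those subsets of the symmetric difference $I\sd J$ that contain no oriented cycle and no arrow from $I\setminus J$ to $J\setminus I$.

\begin{thm}
If $\Gamma$ is oriented, then $\Ext^p_A(L_I,L_J)\cong\widetilde H^{p-1}(\Sigma(I,J);k)$ for all $p\geq 0$. If $\Gamma$ is acyclic, then
\[
|\HK_\Gamma|=\sum_{I,J\subseteq V}(E^{-1})_{IJ},\qquad E_{IJ}=\sum_S(-1)^{|S|},
\]
where $S$ runs over the subsets of $I\setminus J$ from which every vertex of $J\setminus I$ receives an arrow.
\end{thm}

In the acyclic case the two theorems together give a minimal presentation. For $\K_n$ no relation survives, so $k[\K_n]$ is hereditary. In general the global dimension may depend on the characteristic of $k$.

The closest precedent for the second theorem is due to Margolis, Saliola and Steinberg \cite{MSS15}, who express Ext groups over left regular bands as simplicial cohomology. Remark \ref{bands} explains the overlap. Counting by inverting an alternating sum over independent sets goes back to Cartier and Foata \cite{CF69}. The idea of describing Hecke generators through paths among subsets of $V$ is familiar from $W$-graphs and Gyoja's algebra \cite{Gyo84}, although the formulas here are different.

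Sections \ref{algebras} and \ref{combo} collect the algebraic and combinatorial notions that we need. Section \ref{idem} constructs the idempotents from which the presentation is obtained in Section \ref{pres}. In Section \ref{oriented} we state a projective resolution and draw its consequences, and Section \ref{proof} establishes that resolution.

\section{Hecke-Kiselman algebras}\label{algebras}
Modules are left modules. For $i\neq j$, let $w_{ij}=\cdots a_ia_ja_i$ be the alternating product of $m_{ij}$ factors whose rightmost factor is $a_i$.

\begin{oss}\label{absorb}
For idempotents $a_i,a_j$, the defining relations of the pair $\{i,j\}$ hold if and only if $w_{ij}=w_{ji}$ and this element is unchanged by multiplication by $a_i$ or $a_j$ on either side. For instance, if $i\to j$, then $w_{ij}=a_ia_ja_i$ and $w_{ji}=a_ia_j$.
\end{oss}

The two sides of each relation involve the same letters. Hence each $I\subseteq V$ defines a homomorphism $\chi_I\colon A\to k$, sending $a_i$ to $1$ if $i\in I$ and to $0$ otherwise. The corresponding modules $L_I$ are all the one-dimensional modules. Set
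\[
\rr=\bigcap_{I}\ker\chi_I,\qquad \widehat A=\varprojlim A/\rr^N .
\]
The $\chi_I$ identify $A/\rr$ with a product of $2^{|V|}$ copies of $k$.

\begin{oss}\label{finite}
The simple modules of a finite $\mathcal J$-trivial monoid are one-dimensional \cite{DHST11}. So if $\HK_\Gamma$ is finite and $\mathcal J$-trivial, then $\rr$ is the radical of $A$ and $\widehat A=A$. This holds for the graph of a finite Coxeter group \cite{DHST11}. It also holds for an acyclic graph, since $\HK_\Gamma$ is then a quotient of the finite $\mathcal J$-trivial monoid $\K_n$ \cite{KM09}.
\end{oss}

\begin{ex}
For the graph $1\to 2$, the algebra $A$ has basis $1$, $a_1$, $a_2$, $a_1a_2$, $a_2a_1$. The idempotents $a_1a_2$ and $(1-a_2)(1-a_1)$ span one-dimensional blocks. The remaining block is the algebra of triangular $2\times2$ matrices.
\end{ex}

In this example $a_1a_2$ is a zero of the monoid. An infinite monoid may have no zero, but there is always a substitute. Fix $N\geq 1$ and put $B=A/\rr^N$. We keep the symbols $a_i$, $\chi_I$, $\rr$ for the induced objects on $B$, so that $\rr\subset B$ is nilpotent. Let $B_I$ be the unital subalgebra generated by the $a_i$, $i\in I$.

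\begin{prop}\label{zeros}
Each $B_I$ contains an idempotent $e_I$ such that $\chi_I(e_I)=1$ and
\[
ye_I=e_Iy=\chi_I(y)e_I\qquad\text{for all }y\in B_I.
\]
Moreover, $e_{\{i\}}=a_i$; one has $\chi_J(e_I)=1$ if $I\subseteq J$ and $\chi_J(e_I)=0$ otherwise; and $e_Ie_J=e_Je_I=e_J$ whenever $I\subseteq J$.
\end{prop}
\begin{proof}
The ideal $\nn=B_I\cap\rr$ is nilpotent, and the $\chi_J$, $J\subseteq I$, identify $B_I/\nn$ with a product of copies of $k$. Lift an idempotent to obtain $e_I\in B_I$ with $\chi_J(e_I)=\delta_{IJ}$ for $J\subseteq I$.

Suppose that $\nn e_I\neq 0$. Then $\nn e_I/\nn^2e_I$ is a nonzero semisimple $B_I$-module. Hence $B_Ie_I$ has a two-dimensional quotient $M$ with $\nn M\cong L_J$ for some $J\subseteq I$, and $M/\nn M\cong L_I$. If $i\in J$, then $a_i$ acts on $M$ as an invertible idempotent, that is, as the identity. If $i\in I\setminus J$, it acts as a projection with kernel $\nn M$.

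A product of projections with the same kernel equals its leftmost factor. Any two generators satisfy a relation whose sides have different leftmost letters, so all these projections coincide. The image of $B_I$ in $\operatorname{End}(M)$ is thus generated by one idempotent, and has no nonzero nilpotent element. This contradicts $\nn M\neq0$.

Therefore $\nn e_I=0$, which gives $ye_I=\chi_I(y)e_I$. The argument for right multiplication is symmetric. The other claims follow at once.
\end{proof}

\section{Combinatorial notions}\label{combo}
Let $F$ be the completed path algebra of $\Omega$, whose elements are possibly infinite linear combinations of paths. Paths are composed from right to left, and $1_I$ is the trivial path at $I$, so a path from $I$ to $J$ lies in $1_JF1_I$. Let $\mm$ be the ideal generated by the arrows.

\begin{defi}
For $i\neq j$, a \emph{handover from $i$ to $j$} is a path $I_0\to\dots\to I_r$ in $\Omega$, $r\geq1$, such that
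\[
i\in I_0\cap\dots\cap I_{r-1},\qquad i\notin I_r,\qquad j\in I_r\setminus I_0 .
\]
Thus $t_{ji}\in F$ is the sum of all handovers from $i$ to $j$. We denote by $r_{ij}=\cdots t_{ij}t_{ji}$ the alternating product of $m_{ij}-1$ factors, and by $R$ the closed ideal generated by all the $r_{ij}$.
\end{defi}

\begin{ex}\label{rank2}
If $V=\{1,2\}$, then $\Omega$ has two isolated vertices and two arrows $\{1\}\rightleftarrows\{2\}$, which are $t_{21}$ and $t_{12}$. If $1\to2$, then $R$ is generated by $t_{12}$. For an edge with label $m$, it is generated by the two paths of length $m-1$, and $\dim F/R=2m$.
\end{ex}

\begin{defi}
Let $\Gamma$ be oriented. A subset $\sigma\subseteq V$ is \emph{$I$-admissible} if the subgraph induced on $\sigma$ has no oriented cycle and no arrow from $I$ to $V\setminus I$. The faces of $\Sigma(I,J)$ are the $I$-admissible subsets of $I\sd J$.
\end{defi}

In particular $\Sigma(I,I)=\{\emptyset\}$, whose reduced cohomology is $k$ in degree $-1$.

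When $\Gamma$ is acyclic, we number its vertices so that $i\to j$ implies $i<j$. We order the subsets of $V$ totally by declaring $I<J$ if $\max(I\sd J)\in J$.

\begin{defi}
Let $\Gamma$ be acyclic. The edges of the bipartite graph $G(I,J)$ are the pairs $(i,j)\in(I\setminus J)\times(J\setminus I)$ with $i\nrightarrow j$, and its vertices are the endpoints of these edges. Let $\kappa(I,J)$ be the number of its connected components.
\end{defi}

\begin{lem}\label{complexes}
Let $\Gamma$ be acyclic. Then
\begin{itemize}
\item[$(i)$] $E_{IJ}=\sum_p(-1)^p\dim\widetilde H^{p-1}(\Sigma(I,J);k)$;
\item[$(ii)$] $E_{II}=1$, and $E_{IJ}=0$ if $J<I$;
\item[$(iii)$] $\dim\widetilde H^1(\Sigma(I,J);k)=\max\{\kappa(I,J)-1,0\}$.
\end{itemize}
\end{lem}
\begin{proof}
$(i)$ The right-hand side equals $\sum_\sigma(-1)^{|\sigma|}$, summed over all faces. Fix $S=\sigma\cap I$. Then $\sigma\cap J$ is an arbitrary set of vertices of $J\setminus I$ that receive no arrow from $S$. The sum over these sets vanishes unless there is no such vertex, in which case it is $(-1)^{|S|}$.

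$(ii)$ The first claim is clear. If $J<I$, the largest vertex of $I\sd J$ lies in $I$ and sends no arrow to $J\setminus I$. So $\Sigma(I,J)$ is a cone.

$(iii)$ If one of $I,J$ contains the other, both sides vanish. Otherwise $I\setminus J$ and $J\setminus I$ are disjoint nonempty faces, and we collapse each to a point. This gives a homotopy equivalent cell complex with two vertices, joined by one $1$-cell for each edge of $G(I,J)$. Its $2$-cells are bigons, one for each pair of edges of $G(I,J)$ sharing an endpoint. The formula follows.
\end{proof}

\section{Orthogonal idempotents}\label{idem}
We return to an arbitrary mixed graph and to $B=A/\rr^N$. The first step is a Gram-Schmidt process on the idempotents $e_I$.

\begin{oss}\label{gram}
Suppose that idempotents $\eps_J\in B$ with $\chi_K(\eps_J)=\delta_{JK}$ for all $K$ are given, for $J$ in some family of subsets. The matrices indexed by this family whose $(J,K)$ entry lies in $\eps_JB\eps_K$ form a ring with identity $\operatorname{diag}(\eps_J)$. The \emph{Gram matrix} $\Theta=(\eps_J\eps_K)$ differs from the identity by a matrix with entries in $\rr$, so it is invertible in this ring.
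\end{oss}

\begin{lem}\label{gs}
There are idempotents $\eps_I\in e_IBe_I$, $I\subseteq V$, such that
\begin{itemize}
\item[$(i)$] $\chi_J(\eps_I)=\delta_{IJ}$;
\item[$(ii)$] $\eps_I\eps_J=\eps_J\eps_I=0$ if $I\subsetneq J$;
\item[$(iii)$] $e_I-\eps_I\in\sum_{J\supsetneq I}B\eps_J$.
\end{itemize}
\end{lem}
\begin{proof}
We use descending induction on $I$, starting from $\eps_V=e_V$. Let $\Theta$ be the Gram matrix of the $\eps_J$ with $J\supsetneq I$, and let $\pi$ be the sum of all entries of $\Theta^{-1}$. For $K\supsetneq I$,
\[
\pi\eps_K=\sum_{J,J'}(\Theta^{-1})_{JJ'}\Theta_{J'K}=\eps_K,
\]
and likewise $\eps_K\pi=\eps_K$. Since $\pi\in\sum_{J,J'\supsetneq I}\eps_JB\eps_{J'}$, it follows that $\pi$ is an idempotent. It lies in $e_IBe_I$ by Proposition \ref{zeros}, and it is congruent to $\sum_{J\supsetneq I}\eps_J$ modulo $\rr$. Hence $\eps_I=e_I-\pi$ has the required properties.
\end{proof}

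The element $Y=\sum_I\eps_I$ lies in $1+\rr$, so it is invertible. Put $f_I=Y^{-1}\eps_I$ and $q_i=\sum_{I\ni i}f_I$.

\begin{prop}\label{orth}
The $f_I$ are pairwise orthogonal idempotents with sum $1$. Moreover,
\begin{itemize}
\item[$(i)$] $f_JYf_I=\delta_{IJ}f_I$ whenever one of $I,J$ contains the other;
\item[$(ii)$] $a_iq_i=a_i$ and $a_iYq_i=Yq_i$.
\end{itemize}
\end{prop}
\begin{proof}
The sum $\sum_IB\eps_I$ is direct. Indeed, if $\sum y_I=0$ with $y_I\in B\eps_I$, then the row $(y_I)$ is annihilated by the Gram matrix of all the $\eps_I$, so it vanishes. Since $1=\sum f_J$ with $f_J\in B\eps_J$, we get
\begin{equation}\label{proj}
yf_J=\delta_{IJ}\,y\qquad\text{for }y\in B\eps_I,
\end{equation}
which proves the first claim.

Part $(i)$ follows from $f_JYf_I=Y^{-1}\eps_J\eps_I$ and Lemma \ref{gs}$(ii)$. By Lemma \ref{gs}$(iii)$, $a_i=e_{\{i\}}$ lies in $\sum_{I\ni i}B\eps_I$, so \eqref{proj} gives $a_iq_i=a_i$. Finally $Yq_i=\sum_{I\ni i}\eps_I$, and $a_i\eps_I=\eps_I$ for $i\in I$ because $\eps_I\in e_IB$.
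\end{proof}

\section{A presentation by quiver and relations}\label{pres}
Let $x\in F$ be the sum of all arrows of $\Omega$, and set
\[
X=1-x,\qquad p_I=\sum_{J\supseteq I}1_J,\qquad \alpha_I=Xp_I\,(p_IXp_I)^{-1},
\]
where the inverse is taken in $p_IFp_I$. We abbreviate $p_{\{i\}},\alpha_{\{i\}}$ to $p_i,\alpha_i$. Notice that $p_I=\prod_{i\in I}p_i$, and that
\begin{equation}\label{alpha}
\alpha_Ip_I=\alpha_I,\qquad \alpha_IXp_I=Xp_I,\qquad p_I\alpha_I=p_I.
\end{equation}

\begin{oss}\label{unique}
As $p_IXp_I$ is invertible in $p_IFp_I$, an element $y$ with $y=yp_I$ is determined by $yXp_I$. The same holds in any algebra that receives a homomorphism from $F$. In particular, the first two equations in \eqref{alpha} characterize the image of $\alpha_I$ there.
\end{oss}

Let $\omega_{ij}=\cdots\alpha_i\alpha_j\alpha_i$ be the alternating product of $m_{ij}$ factors.

\begin{lem}\label{words}
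If $\alpha_l$ is the leftmost factor of $\omega_{ij}$, then
\[
\omega_{ij}(1-p_j)=\pm\,\alpha_l\,r_{ij},\qquad r_{ij}=\pm\,p_l\,\omega_{ij}(1-p_j).
\]
\end{lem}
\begin{proof}
Expanding the inverse gives
\[
\alpha_i=p_i-(1-p_i)\,x\,p_i\sum_{r\geq0}(p_ixp_i)^r,
\]
whence $p_j\alpha_i(1-p_j)=-t_{ji}$. As $\alpha_j=\alpha_jp_j$ and $t_{ji}=(1-p_i)t_{ji}$,
\[
\alpha_j\alpha_i(1-p_j)=-\alpha_j(1-p_i)\,t_{ji}.
\]
Iterating, with the roles of $i$ and $j$ alternating, proves the first formula. The second follows from $p_l\alpha_l=p_l$ and $p_lr_{ij}=r_{ij}$.
\end{proof}

\begin{teo}\label{main1}
For every finite mixed graph $\Gamma$, the assignment $a_i\mapsto\alpha_i$ induces an isomorphism $\widehat A\cong F/R$.
\end{teo}
\begin{proof}
We first check the relations in $F/R$. There $\omega_{ij}=\omega_{ij}p_j$ by Lemma \ref{words}, and $\omega_{ij}=\omega_{ij}p_i$ by \eqref{alpha}. So $\omega_{ij}=\omega_{ij}p_{\{i,j\}}$. Left multiplication by $\alpha_i$ or $\alpha_j$ fixes $Xp_{\{i,j\}}$, so Remark \ref{unique} gives
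\[
\omega_{ij}=\alpha_{\{i,j\}}=\omega_{ji}.
\]
For the same reason $\alpha_i\alpha_{\{i,j\}}=\alpha_{\{i,j\}}$, while $\alpha_{\{i,j\}}\alpha_i=\alpha_{\{i,j\}}p_i\alpha_i=\alpha_{\{i,j\}}$, and similarly for $j$. By Remark \ref{absorb}, the idempotents $\alpha_i$ define a homomorphism $A\to F/R$.

Since $\alpha_i\equiv p_i$ modulo $\mm$, this homomorphism sends $\rr$ into the image of $\mm$. For each $N$ it thus induces
\[
\psi\colon B=A/\rr^N\longrightarrow \bar F=F/(R+\mm^N),
\]
and it suffices to show that each of these maps is bijective.

\emph{Injectivity.} Define $\varphi\colon F\to B$ by sending $1_I$ to $f_I$, the arrow $I\to J$ to $-f_JYf_I\in\rr$, and $\mm^N$ to zero. Then $\varphi(p_i)=q_i$, and $\varphi(X)=Y$ by Proposition \ref{orth}$(i)$. Proposition \ref{orth}$(ii)$ and Remark \ref{unique} now give $\varphi(\alpha_i)=a_i$. By Lemma \ref{words},
\[
\varphi(r_{ij})=\pm q_l\,w_{ij}(1-q_j)=\pm q_l\,w_{ij}\,a_j(1-q_j)=0.
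\]
So $\varphi$ factors through $\bar F$, and is a left inverse of $\psi$.

\emph{Surjectivity.} We show that $\psi(\eps_I)=X1_I$, by descending induction on $I$. By the definition of $\Omega$,
\begin{equation}\label{gauge}
1_JX1_I=1_IX1_J=\delta_{IJ}1_I\qquad\text{for }J\supseteq I.
\end{equation}
For $i\in I$ we have $\psi(e_I)=\psi(e_I)\alpha_i$, so $\psi(e_I)=\psi(e_I)p_I$. Each such $\alpha_i$ fixes $Xp_I$ on the left, and $e_I\in B_I$ satisfies $\chi_I(e_I)=1$. Hence $\psi(e_I)Xp_I=Xp_I$.

Put $z=\psi(\eps_I)$. By Lemma \ref{gs}$(iii)$ and induction,
\[
\psi(e_I)-z\in\sum_{J\supsetneq I}\bar F1_J .
\]
Therefore $z=zp_I$ and, by \eqref{gauge}, $zX1_I=\psi(e_I)X1_I=X1_I$. For $J\supsetneq I$ we have $zX1_J=\psi(\eps_I\eps_J)=0$. Adding these equations and using \eqref{gauge} again,
\[
zXp_I=X1_I=(X1_I)Xp_I .
\]
Remark \ref{unique} gives $z=X1_I$.

It follows that $\psi(Y)=X$ and $\psi(f_I)=1_I$. The image of $\psi$ then contains every arrow $-1_JX1_I$, so it is all of $\bar F$.
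\end{proof}

Let $Q_\Gamma$ be the subquiver of $\Omega$ that keeps the arrow $I\to J$ exactly when, for all $i\in I\setminus J$ and $j\in J\setminus I$, there is an edge between $i$ and $j$ or an arrow $i\to j$.

\begin{cor}\label{gabriel}
The space $\Ext^1_A(L_I,L_J)$ is one-dimensional if $I\to J$ in $Q_\Gamma$, and zero otherwise. The arrows outside $Q_\Gamma$ can be eliminated from the presentation, and the remaining relations then involve only paths of length at least two.
\end{cor}
\begin{proof}
The element $1_Jr_{ij}1_I$ has a linear term exactly when $m_{ij}=2$, $i\in I\setminus J$ and $j\in J\setminus I$. This term is the arrow $I\to J$. Choose one such relation for each arrow outside $Q_\Gamma$. Replacing these arrows by the chosen relations defines a continuous endomorphism of $F$ which is the identity modulo $\mm^2$, hence an automorphism. So the quotient of $F$ by the chosen relations is the completed path algebra of $Q_\Gamma$, and the other relations have no linear term there. The claim on $\Ext^1$ follows, because $\rr^2$ annihilates every extension of $L_I$ by $L_J$.
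\end{proof}

\begin{ex}
Let $\Gamma$ be the unoriented path on $1,2,3$, so that $A$ is the $0$-Hecke algebra of $S_4$. Apart from two isolated vertices, $Q_\Gamma$ consists of
\[
1\rightleftarrows2\rightleftarrows3,\qquad 2\rightleftarrows13,\qquad 12\rightleftarrows13\rightleftarrows23,
\]
where we omit braces. Up to longer paths, the four components of $r_{12}=t_{12}t_{21}$ are
\[
(1\to2\to1),\qquad(1\to2\to13),\qquad(13\to2\to1),
\]
\[
(13\to2\to13)+(13\to23\to13).
\]
\end{ex}

\section{Extensions and cardinalities for oriented graphs}\label{oriented}
From now on $\Gamma$ is oriented. Fix $I\subseteq V$ and put
\[
c_i=\begin{cases}1-a_i&\text{if }i\in I,\\ a_i&\text{if }i\notin I.\end{cases}
\]
Then $\chi_J(c_i)$ is $1$ if $i\in I\sd J$ and $0$ otherwise. For $\sigma\subseteq V$, let $U_\sigma=\bigcap_{i\in\sigma}Ac_i$, with $U_\emptyset=A$. Let $C_p$ be the direct sum of the $U_\sigma$ over the $I$-admissible sets with $p$ elements. Fix a total order on $V$. The inclusions $U_\sigma\subseteq U_{\sigma\setminus\{i\}}$, with the usual simplicial signs, make $C_\bullet$ a complex.

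The following statement will be proved in Section \ref{proof}.

\begin{prop}\label{resolution}
\mbox{}
\begin{itemize}
\item[$(i)$] If $\sigma$ is $I$-admissible, the product of the $c_i$, $i\in\sigma$, in a suitable order is an idempotent $c_\sigma$, and $U_\sigma=Ac_\sigma$.
\item[$(ii)$] The complex $C_\bullet$, augmented by $\chi_I$, is a projective resolution of $L_I$.
\end{itemize}
\end{prop}

\begin{teo}\label{main2}
For every finite oriented graph, all $I,J\subseteq V$ and all $p\geq0$,
\[
\Ext^p_A(L_I,L_J)\cong\widetilde H^{p-1}(\Sigma(I,J);k).
\]
\end{teo}
\begin{proof}
We have $\Hom_A(Ac_\sigma,L_J)\cong c_\sigma L_J$, which vanishes unless $\sigma\subseteq I\sd J$. In that case it is one-dimensional, spanned by the restriction of $\chi_J$. These basis vectors are compatible with the inclusions among the $U_\sigma$. Hence $\Hom_A(C_\bullet,L_J)$ is the augmented cochain complex of $\Sigma(I,J)$, with faces of cardinality $p$ in degree $p$.
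\end{proof}

If $\Gamma$ is acyclic, the $L_I$ are all the simple modules, by Remark \ref{finite}. Let $P_I$ be the projective cover of $L_I$.

\begin{teo}\label{count}
Let $\Gamma$ be acyclic.
\begin{itemize}
\item[$(i)$] The global dimension of $A$ is the largest $p$ such that $\widetilde H^{p-1}(\Sigma(I,J);k)$ is nonzero for some $I,J$.
\item[$(ii)$] The Cartan matrix $([P_I:L_J])$ equals $E^{-1}$.
\item[$(iii)$] $|\HK_\Gamma|=\sum_{I,J}(E^{-1})_{IJ}$. Equivalently, $|\HK_\Gamma|=\sum_Id_I$, where the integers $d_I$ are determined by
\[
d_I=1-\sum_{J>I}E_{IJ}\,d_J .
\]
\end{itemize}
\end{teo}
\begin{proof}
The multiplicity of $P_J$ in degree $p$ of the minimal projective resolution of $L_I$ is $\dim\Ext^p_A(L_I,L_J)$. So Theorem \ref{main2} gives $(i)$, and shows that this resolution is finite. By Lemma \ref{complexes}$(i)$,
\[
[L_I]=\sum_JE_{IJ}[P_J]
\]
in the Grothendieck group, which is $(ii)$. Taking dimensions and using Lemma \ref{complexes}$(ii)$, we see that $d_I=\dim P_I$ satisfies the recursion. Finally $A\cong\bigoplus_IP_I$, as all simple modules are one-dimensional.
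\end{proof}

For a graph on $n$ vertices, writing down $E$ involves $5^n$ triples $(I,J,S)$, whereas the number of elements being counted can be doubly exponential in $n$.

We next extract a minimal presentation from Theorem \ref{main1}. Let $\Omega^+$ consist of the arrows $I\to J$ of $\Omega$ with $I<J$. This quiver has finitely many paths, and we regard each $t_{ji}$ as an element of $k\Omega^+$ by discarding all other paths.

\begin{teo}\label{minimal}
Let $\Gamma$ be acyclic. For each arrow $I\to J$ of $\Omega^+$, choose one edge $(i,j)$ in each component of $G(I,J)$. Then $A$ is the quotient of $k\Omega^+$ by the corresponding elements $1_Jt_{ji}1_I$.

If $\kappa(I,J)=0$, the arrow $I\to J$ belongs to $Q_\Gamma$. Otherwise one of the chosen relations eliminates it and $\kappa(I,J)-1$ remain. The remaining relations form a minimal set of relations on $Q_\Gamma$.
\end{teo}
\begin{proof}
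Every arrow $I\to J$ of $Q_\Gamma$ has $I<J$. By Corollary \ref{gabriel}, the arrows outside $\Omega^+$ therefore lie in $R$. If $i\to j$, then $r_{ij}=t_{ij}t_{ji}$ is a multiple of $r_{ji}=t_{ij}$. Thus $A\cong k\Omega^+/R^+$, where $R^+$ is generated by the elements $1_Jt_{ji}1_I$, for all edges $(i,j)$ of all $G(I,J)$ with $I<J$.

Write $\mm$ for the arrow ideal of $k\Omega^+$. It is nilpotent, so for the first claim it suffices to show that the class of $1_Jt_{ji}1_I$ modulo $\mm R^++R^+\mm$ depends only on the component of $(i,j)$. By the definition of a handover, the element itself does not depend on $j$. We show that its class does not depend on $i$.

Say that a subset has \emph{type $i$} if it contains $i$ but not $j$, and \emph{type $j$} if it contains $j$ but not $i$. Among the paths from type $i$ to type $j$, let $s$ be the sum of those whose intermediate vertices contain both $i$ and $j$, and let $t'$ be the sum of those whose intermediate vertices contain $j$.

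Cutting a handover at its last vertex of type $i$ gives $t_{ji}=s(1+y)$ with $y\in\mm$. In particular $s\in R^+$. Cutting a path of $t'$ at its first vertex of type $j$ gives $t'=(1+y')s$ with $y'\in\mm$. Hence $t_{ji}\equiv t'$ modulo $\mm R^++R^+\mm$. But $1_Jt'1_I$ does not depend on $i$, as required.

Now eliminate arrows as in Corollary \ref{gabriel}. For a quiver without oriented cycles, the number of relations from $I$ to $J$ in a minimal generating set of an admissible ideal is $\dim\Ext^2(L_I,L_J)$ \cite{Bon83}. By Theorem \ref{main2} and Lemma \ref{complexes}$(iii)$, this is exactly the number that remain.
\end{proof}

\begin{cor}\label{hereditary}
Let $\Gamma$ be acyclic. Then $A$ is hereditary if and only if there are no four distinct vertices with $i\to j$, $i'\to j'$, $i\nrightarrow j'$ and $i'\nrightarrow j$.

In particular, $k[\K_n]$ is the path algebra of the quiver on the subsets of $\{1,\dots,n\}$ that has an arrow $I\to J$ whenever both differences are nonempty and
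\[
\max(I\setminus J)<\min(J\setminus I).
\]
Thus $|\K_n|$ is the number of paths in this quiver.
\end{cor}
\begin{proof}
The algebra is hereditary exactly when $\Ext^2$ vanishes between simple modules, that is, when all $\kappa(I,J)\leq1$. Two edges $(i,j')$ and $(i',j)$ in different components of $G(I,J)$ give four vertices as in the statement. Conversely, four such vertices give $\kappa(\{i,i'\},\{j,j'\})=2$. For $\K_n$ they would satisfy $i<j<i'<j'<i$, which is impossible.
\end{proof}

\begin{ex}
Let $\Gamma$ have arrows $1\to2\to4$ and $1\to3\to4$. The recursion gives
\[
\begin{array}{c|c|c|c|c|c}
I&\emptyset,4,24,34,234,1234&2,3,124,134&14,23&12,13&1,123\\ \hline
d_I&1&2&4&8&9
\end{array}
\]
For instance, $d_{12}=1+d_{23}+d_{14}-d_{34}$. Hence $|\HK_\Gamma|=56$. There are two minimal relations, from $12$ to $34$ and from $13$ to $24$, and the global dimension is $2$.
\end{ex}

\begin{ex}
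Let $T$ be a triangulation of the real projective plane. Take as vertices of $\Gamma$ the vertices and the triangles of $T$, with an arrow $v\to\tau$ whenever $v\notin\tau$. For $I\neq J$, the complex $\Sigma(I,J)$ is a cone unless $I\setminus J$ is a nonempty set of vertices of $T$ and $J\setminus I$ is a nonempty set of triangles.

In the latter case, by \cite[Proposition 6.2]{NR09}, it is homotopy equivalent to the suspension of the complex of those subsets of $I\setminus J$ that lie in a triangle from $J\setminus I$. This is a subcomplex of $T$, and $T$ itself occurs. So the global dimension of $A$ is $4$ in characteristic two, and at most $3$ in every other characteristic.
\end{ex}

\section{Proof of Proposition \ref{resolution}}\label{proof}
The key observation is that the products of the $c_i$, like those of the $a_i$, form a basis of $A$.

Besides idempotency, the defining relations of $A$ can be written as follows, for ordered pairs $i\neq j$:
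\begin{align*}
a_ia_j(1-a_i)&=0\qquad\text{if }j\nrightarrow i,\\
(1-a_i)a_ja_i&=0\qquad\text{if }i\nrightarrow j.
\end{align*}
Indeed, for an arrow we obtain its two relations, and for an unconnected pair the four equations together amount to commutation. Replacing the middle factor $a_j$ by $1-a_j$ only changes the sign of the left-hand side. So each relation is equivalent to one of
\begin{align}
c_ic_jc_i&=c_ic_j,\label{right}\\
c_ic_jc_i&=c_jc_i.\label{left}
\end{align}
If $i\notin I$, then \eqref{right} is imposed when $j\nrightarrow i$, and \eqref{left} when $i\nrightarrow j$. If $i\in I$, the two conditions are exchanged.

These are monoid relations. Hence $A=k[M_I]$, where $M_I$ is the monoid that they define on idempotent generators $c_i$. For $u\in M_I$, set
\[
D(u)=\{i\in V: uc_i=u\}.
\]
The left ideal $Ac_i$ is spanned by the $u$ with $i\in D(u)$. Therefore
\begin{equation}\label{basis}
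U_\sigma\text{ has basis }\{u\in M_I:\sigma\subseteq D(u)\}.
\end{equation}

Write $j\rightsquigarrow i$ if $j\neq i$ and \eqref{right} is \emph{not} imposed. This means that either $i\notin I$ and $j\to i$, or $i\in I$ and $i\to j$.

\begin{lem}\label{descents}
For every $u\in M_I$, the set $D(u)$ is $I$-admissible.
\end{lem}
\begin{proof}
Suppose not. We find a subset $Z\subseteq D(u)$ and a right action of $M_I$ on a nonempty set, in which the $c_i$, $i\in Z$, have no common fixed point. This is a contradiction, since they fix every point in the image of $u$. Generators outside $Z$ will act as the identity, so only idempotency and the relations within $Z$ need checking.

Assume first that $D(u)$ contains an arrow $i\to j$ with $i\in I$ and $j\notin I$, and take $Z=\{i,j\}$. The relations within $Z$ are $c_ic_jc_i=c_jc_i$ and $c_jc_ic_j=c_ic_j$. They are satisfied by two distinct constant maps acting on the right.

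Otherwise $D(u)$ contains an oriented cycle, whose vertex set $Z$ must lie inside $I$ or inside $V\setminus I$. Thus $Z$ is also a cycle for $\rightsquigarrow$. Let $i^-\rightsquigarrow i$ be the predecessor of $i$ on it. Let $c_i$ act on $\mathbb Z^Z$ by replacing the coordinate $s_i$ with $s_{i^-}+1$; this update system is a variant of the action used for cycles in \cite{AD13}. Each $c_i$ acts idempotently.

For $i,j\in Z$, relation \eqref{right} is imposed only if $j\not\rightsquigarrow i$, and then $j\neq i^-$. It holds because the second update of $i$ changes nothing. Relation \eqref{left} is imposed only if $i\not\rightsquigarrow j$, and then $i\neq j^-$. It holds because the first update of $i$ is overwritten without having been read. A common fixed point would satisfy $s_i=s_{i^-}+1$ all around the cycle, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{resolution}]
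We begin with Part $(i)$. Let $\sigma$ be $I$-admissible. For $i,j\in\sigma$, one has $j\rightsquigarrow i$ only if both lie outside $I$ and $j\to i$, or both lie in $I$ and $i\to j$. So $\rightsquigarrow$ has no cycle in $\sigma$, and we may list $\sigma$ as $i_1,\dots,i_p$ so that $i_s\not\rightsquigarrow i_r$ whenever $r<s$. Put $c_\sigma=c_{i_1}\cdots c_{i_p}$.

If $yc_i=y$ and $j\not\rightsquigarrow i$, then \eqref{right} gives
\[
yc_jc_i=yc_ic_jc_i=yc_ic_j=yc_j .
\]
It follows inductively that $c_\sigma c_i=c_\sigma$ for all $i\in\sigma$. Thus $c_\sigma$ is an idempotent in $U_\sigma$. Conversely, every $y\in U_\sigma$ satisfies $y=yc_\sigma$. So $U_\sigma=Ac_\sigma$, which is projective.

For Part $(ii)$, use \eqref{basis} to split $C_\bullet$, as a complex of vector spaces, into a direct sum indexed by $u\in M_I$. The summand of $u$ has one basis vector for each $I$-admissible subset of $D(u)$. By Lemma \ref{descents}, it is the augmented chain complex of the full simplex on $D(u)$.

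If $u\neq1$, then $D(u)$ contains the last letter of any word for $u$, so this summand is exact. As $\chi_I(c_i)=0$, no $c_i$ equals $1$, and $D(1)=\emptyset$. The homology of $C_\bullet$ is therefore concentrated in degree zero, where it is $A/\sum_iAc_i=L_I$.
\end{proof}

\begin{oss}\label{bands}
If every arrow of $\Gamma$ leads from $I$ to $V\setminus I$, then $M_I$ is the opposite of a free partially commutative left regular band. For graphs of this bipartite kind, Theorem \ref{main2} can therefore also be deduced from \cite{MSS15}, once the change of generators has been made.
\end{oss}

\section{Conclusions and open questions}
For an acyclic graph we have determined, directly from $\Gamma$, a minimal presentation of $k[\HK_\Gamma]$, all Ext groups between its simple modules, and the cardinality of the monoid. The presentation of Theorem \ref{main1} holds for every mixed graph, but we do not claim that it is minimal in general. The resolution of Section \ref{oriented} has no finite projective analogue in the presence of edges: the algebra of a single edge, described in Example \ref{rank2}, has infinite global dimension.

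\begin{question}
For a graph with both edges and arrows, which components of the $r_{ij}$ form a minimal set of relations, and what are the higher Ext groups?
\end{question}

When $\Gamma$ is oriented and has a cycle, the algebra is infinite-dimensional and has simple modules other than the $L_I$; see \cite{OW20} for the structure of the algebra of a cycle. Theorem \ref{main2} then gives only a lower bound for the global dimension.

\begin{question}
Does Theorem \ref{count}$(i)$ hold for every finite oriented graph?
\end{question}

\end{document}
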